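\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\qt}{\widetilde q}
\newcommand{\rt}{\widetilde r}
\newcommand{\tran}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Real}{Re}

\title[Lower bounds on the density for a variance profile]
{Non-Hermitian random matrices with a variance profile:\\
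sharp lower bounds on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an $n\times n$ matrix with entries in $[0,1/n]$ and spectral radius
$\rho(V)$. Let $f_V$ be the density of the measure that the Master Equations of
Cook, Hachem, Najim and Renfrew associate with a random matrix with variance
profile $V$. We bound $f_V$ from below on the whole punctured disc
$0<|z|^2<\rho(V)$, uniformly in $n$ and with no irreducibility or admissibility
assumption: if $\rho(V)\ge\rho_0$, then
\[
f_V(z)\ge c\,|z|^{2K}\big(\rho(V)-|z|^2\big)^{k-2},\qquad
k=\max\{2,\lfloor 1/\rho_0\rfloor\},
\]
where $c$ and $K$ depend only on $\rho_0$.

The exponent $k-2$ is optimal. In particular, a uniform positive bound up to the
edge holds if and only if $\rho_0>1/3$. As $\rho_0\to0$, the best exponent $K$
equals $e^{1/\rho_0}$ up to a power of $\rho_0$.

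We also show that the edge factor can be dropped for admissible profiles, and
that away from zero and the edge it is enough for the squared variances to be
uniformly integrable.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{empirical spectral distribution (ESD)} of an $n\times n$ matrix puts
mass $1/n$ on each of its eigenvalues. For i.i.d.\ centered entries of variance
$1/n$, it converges to the uniform law on the unit disc. Cook, Hachem, Najim and
Renfrew \cite{CHNR1} let the variances differ, and approximated the ESD by a
radially symmetric measure computed from a system of \emph{Master Equations}.
This measure lives on a disc. We ask how small its density can be inside that
disc.

When all variances are comparable to $1/n$, Alt, Erd\H os and Kr\"uger
\cite{AEK} proved that the density is bounded below. Alt and Kr\"uger \cite{AK}
proved positivity for block primitive profiles satisfying a regularity
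condition, and allowed a diagonal deformation. The result closest to ours is
\cite[Theorem~2.8]{CHNR2}, which gives positivity at every point of the
punctured disc for bounded, irreducible and \emph{admissible} profiles.
Admissibility is an a priori bound on a regularized form of the Master
Equations. The same paper exhibits a density that vanishes at zero. For a fixed
block profile, the rate at which the density may blow up at zero was found by
Kr\"uger and Renfrew \cite{KR}.

Recently Han and Song \cite{HS} obtained a deterministic approximation of the
ESD without admissibility, for very general profiles and for entry laws
satisfying a Dini condition. They also showed that sparse profiles with bounded
row and column sums can produce a limit supported on a disc and a separate
annulus. Some hypothesis on the profile is therefore needed for positivity. We
prove that boundedness alone suffices, and we determine how fast the resulting
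bound must degenerate at the edge and, up to a polynomial factor in the
exponent, at zero.

\subsection{The model}
Let $X_n$ be an $n\times n$ matrix with i.i.d.\ centered entries of unit
variance, and let $A_n=(\sigma_{ij})$ be deterministic with nonnegative entries.
With $\odot$ denoting the entrywise product, put
\[
Y_n=\frac1{\sqrt n}A_n\odot X_n,\qquad V_n=\frac1nA_n\odot A_n .
\]
We call $V=V_n$ the \emph{profile} and write $\rho(V)$ for its spectral radius.

\subsection{Master Equations and deterministic equivalents}
We use $\lambda=|z|^2$ as the radial variable throughout. The Master Equations
for nonnegative vectors $q,\qt\in\R^n$ are
\begin{equation}\label{ME}
q_i=\frac{(V^\tran q)_i}{\lambda+(V\qt)_i(V^\tran q)_i},\qquad
\qt_i=\frac{(V\qt)_i}{\lambda+(V\qt)_i(V^\tran q)_i},\qquad
\sum_iq_i=\sum_i\qt_i .
\end{equation}
If $V$ is irreducible, they have a unique positive solution for
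$0<\lambda<\rho(V)$, and only the zero solution for $\lambda\ge\rho(V)$. The
radially symmetric probability measure $\mu_V$ and its density on the punctured
disc $0<|z|^2<\rho(V)$ are given by
\begin{equation}\label{defF}
\mu_V\{|z|^2\le\lambda\}=F(\lambda):=1-\frac1nq^\tran V\qt,\qquad
f_V(z)=\frac1\pi F'(|z|^2).
\end{equation}
We set $f_V(z)=0$ for $|z|^2\ge\rho(V)$. A reducible $V$ can be permuted to block
triangular form, with diagonal blocks $V^{(b)}$ of sizes $n_b$ that are
irreducible or equal to the $1\times1$ zero matrix. The spectrum of $Y_n$ splits
accordingly, and one sets
\begin{equation}\label{blocks}
\mu_V=\sum_b\frac{n_b}n\mu_{V^{(b)}},\qquad f_V=\sum_b\frac{n_b}nf_{V^{(b)}},
\end{equation}
where a zero block contributes the point mass at zero.

\subsection{Contributions of this paper}
Section~\ref{sec:results} contains the statements. The main one,
Theorem~\ref{th:main}, is a lower bound on $f_V$ that sees a bounded profile
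only through its spectral radius. Theorem~\ref{th:sharp} shows that it is sharp.
Theorem~\ref{th:variants} treats admissible profiles and unbounded profiles. All
these results rest on Proposition~\ref{prop:var}, which writes the density as
the minimum of a quadratic functional of a Markov chain.

In Section~\ref{sec:examples}, we construct the extremal profiles. The
obstruction at the edge is a series of $k$ nearly critical blocks, closed into a
cycle by a very small block. Each of the $k$ blocks needs about $\rho(V)n$
indices, which explains the value of $k$.

In Section~\ref{sec:nonneg}, we prove trace and resolvent bounds for
nonnegative matrices with small entries. Section~\ref{sec:positivity} contains
the proofs of the lower bounds. Away from zero we use a martingale argument and
a decomposition of the chain into excursions. Near zero we use short cycles.

The idea of proving positivity by writing the density as a quadratic form comes
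from \cite{AEK}, and is also used in \cite{CHNR2,AK}. Entropy estimates based on
the solution of the Dyson equation appear in \cite{HS}, where they serve to
evaluate permanents. Classical tools are credited where they are used.

\section{The density: a reminder and new bounds}\label{sec:results}

\subsection{Notational preliminaries}
We write $[n]=\{1,\dots,n\}$. For $x\in\R^n$ we put $\av x=\frac1n\sum_ix_i$ and
$\|x\|_2=\av{x^2}^{1/2}$. Products, quotients and functions of vectors are taken
entrywise, as are inequalities between vectors or matrices. Thus $M\le\kappa/n$
means that every entry of $M$ is at most $\kappa/n$. The all-ones vector is
$\one$, and $\one_U$ is the indicator of $U\subset[n]$. The matrix $M_U$ is
obtained from $M$ by setting to zero the rows and columns outside $U$. Finally,
$\hs M^2=\sum_{i,j}|M_{ij}|^2$.

\subsection{Model assumptions}
The only assumption in the main theorem is the following.

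\smallskip\noindent\textbf{A1} (Bounded variances). $0\le V\le1/n$.

\smallskip\noindent
This implies $\rho(V)\le1$. A general bound $\sigma_{ij}\le\sigma$ reduces to
A1, because $f_V(z)=\sigma^{-2}f_{V/\sigma^2}(z/\sigma)$. For sequences of
profiles we also consider a weaker condition.

\smallskip\noindent\textbf{A1$'$} (Uniform integrability).
$\displaystyle\lim_{M\to\infty}\sup_n\frac1{n^2}\sum_{i,j}\sigma_{ij}^4\,
1_{\{\sigma_{ij}^2>M\}}=0$.

\smallskip\noindent
For $t>0$, the \emph{Regularized Master Equations} are
\begin{equation}\label{RME}
r=\frac{V^\tran r+t}{\lambda+(V\rt+t)(V^\tran r+t)},\qquad
\rt=\frac{V\rt+t}{\lambda+(V\rt+t)(V^\tran r+t)} .
\end{equation}
They have a unique positive solution, and it satisfies $\av r=\av\rt$
\cite[Proposition~2.1]{CHNR2}.

\smallskip\noindent\textbf{A2} (Admissibility). For each $\lambda>0$, $\av r$ is
bounded uniformly in $n$ and $t\in(0,1]$.

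\subsection{Results from \cite{CHNR1}}
Besides the existence and uniqueness statements above, we need the following;
see also \cite[Theorem~2.2]{CHNR2}.

\begin{theo}[Cook, Hachem, Najim and Renfrew]\label{th:CHNR}
Let $V$ be nonnegative and irreducible. The solution $(q,\qt)$ of \eqref{ME} is
continuous in $\lambda\in(0,\infty)$ and continuously differentiable on
$(0,\rho(V))$. For each $\lambda>0$, it is the limit of $(r,\rt)$ as
$t\downarrow0$.
\end{theo}

It is also proved in \cite{CHNR1} that the difference between the ESD of $Y_n$
and $\mu_{V_n}$ tends weakly to zero in probability, for irreducible profiles
satisfying A1 and A2 and entries with $4+\eps$ moments. Our proofs do not use
this fact.

\subsection{Positivity of the density}

\begin{theo}[Universal lower bound]\label{th:main}
Let $\rho_0\in(0,1]$ and $k=\max\{2,\lfloor1/\rho_0\rfloor\}$. There are $c>0$
and $K>0$, depending only on $\rho_0$, such that for every $n$ and every $V$
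satisfying A1 and $\rho(V)\ge\rho_0$,
\begin{equation}\label{main}
f_V(z)\ \ge\ c\,|z|^{2K}\big(\rho(V)-|z|^2\big)^{k-2},\qquad 0<|z|^2<\rho(V).
\end{equation}
One can take $K\le C\rho_0^{-7}e^{1/\rho_0}$, where $C$ is an absolute constant.
\end{theo}

\begin{theo}[Sharpness]\label{th:sharp}
\leavevmode
\begin{enumerate}
\item Let $\rho_0\le1/3$ and $k=\lfloor1/\rho_0\rfloor$. Whenever $\rho_0-|z|^2$
is positive and small enough, there is an irreducible $V$ satisfying A1 with
$\rho(V)\ge\rho_0$ and $f_V(z)\le C(\rho_0)(\rho_0-|z|^2)^{k-2}$.
\item There is an absolute constant $c>0$ such that, for all small enough
$\rho_0$, some irreducible $V$ satisfying A1 has $\rho(V)\ge\rho_0$ and
$f_V(z)=O(|z|^{2K'})$ as $z\to0$, with $K'\ge ce^{1/\rho_0}$.
\end{enumerate}
\end{theo}

The constant profile $\rho_0/n$ has density $1/(\pi\rho_0)$. Hence, for every
$\rho_0\in(0,1]$, the infimum of $f_V(z)$ over all profiles in
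Theorem~\ref{th:main} is of exact order $(\rho_0-|z|^2)^{k-2}$ as
$|z|^2\uparrow\rho_0$. It stays bounded away from zero if and only if
$\rho_0>1/3$. At zero, the best exponent satisfies
$\log K=1/\rho_0+O(\log(1/\rho_0))$ as $\rho_0\to0$. We do not determine its
exact value, and we have not tried to optimize the constant $c$ in \eqref{main}.

The next theorem shows what is gained by assuming admissibility, and how far A1
can be relaxed.

\begin{theo}\label{th:variants}
\leavevmode
\begin{enumerate}
\item Let $V$ be irreducible and satisfy A1, and let
$0<\lambda=|z|^2<\rho(V)$. If $\av r\le C_0$ at this $\lambda$ for all
$t\in(0,1]$, then $f_V(z)\ge c(\lambda,C_0)>0$.
\item If $(V_n)$ satisfies A1$'$, then for every $\eps>0$,
\[
\inf\big\{f_{V_n}(z):\ n\ge1,\ \eps\le|z|^2\le\rho(V_n)-\eps\big\}>0 .
\]
\end{enumerate}
\end{theo}

\begin{rem}
Under A2, part (1) gives the bound stated in \cite[Theorem~2.8(1)]{CHNR2}. The
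argument given there ends with estimates on $q,\qt$ whose constants may depend
on $n$ (see the proof of Lemma~6.3 of that paper). We therefore give a separate
proof of the uniformity in $n$.
\end{rem}

\begin{rem}
In part (2), A1$'$ cannot be replaced by boundedness of
$n^{-2}\sum\sigma_{ij}^4=\hs{V_n}^2$. Indeed, let $V_n$ consist of one diagonal
block of size $n'=o(n)$ with entries $1/n'$, and zeros elsewhere. Then
$\hs{V_n}=\rho(V_n)=1$, while $f_{V_n}=n'/(\pi n)$ on the punctured unit disc.
\end{rem}

Passing to the limit in Theorem~\ref{th:variants}(2) and in the upper bound
\eqref{upper} below, we see that the gaps found in \cite{HS} cannot occur under
A1 or A1$'$.

\begin{coro}
Assume A1$'$, $\rho(V_n)\to\rho>0$ and $\mu_{V_n}\to\mu$ weakly. Then the support
of $\mu$ is the disc $\{|z|^2\le\rho\}$. On $\{0<|z|^2<\rho\}$, the measure $\mu$
has a density that is locally bounded above and below by positive constants.
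\end{coro}

\subsection{A variational formula for the density}\label{sec:chain}
Let $V$ be nonnegative and irreducible, and let $0<\lambda<\rho(V)$. Put
\[
a=\frac\lambda{\lambda+(V\qt)(V^\tran q)},\qquad m=1-a,\qquad u=\av m,\qquad
W=\lambda^{-1}\diag(a)V .
\]
Equations \eqref{ME} and \eqref{defF} give
\begin{equation}\label{identities}
\lambda\qt=a\,(V\qt),\quad \lambda q=a\,(V^\tran q),\quad
m=q\,(V\qt)=\qt\,(V^\tran q),\quad \lambda q\qt=am,\quad F=1-u .
\end{equation}
In particular $W\qt=\qt$, so $\rho(W)=1$. The matrix
\[
P_{ij}=\frac{V_{ij}\qt_j}{(V\qt)_i}=\frac{W_{ij}\qt_j}{\qt_i}
\]
is stochastic and irreducible. Since $m_iP_{ij}=q_iV_{ij}\qt_j$, its invariant
law is $\nu=p/n$, where $p=m/u$. Let $(Z_d)$ be the stationary Markov chain with
transition matrix $P$. To $g\in\R^n$ we attach
\begin{equation}\label{hxi}
h=\one+g-Pg,\qquad \xi_{ij}=g_j-(Pg)_i,\qquad\text{so that}\qquad
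h_i-\xi_{ij}=1+g_i-g_j .
\end{equation}
Inside expectations, $\xi$ stands for $\xi_{Z_0Z_1}$. Note that
$\E[\xi\mid Z_0]=0$.

\begin{prop}\label{prop:var}
For $|z|^2=\lambda$,
\[
E:=\pi\lambda f_V(z)=\min_{g\in\R^n}\Big\{\av{ah^2}+u\,\E\xi^2\Big\}.
\]
\end{prop}

The proof is given in Section~\ref{sec:proofvar}. Taking $g=0$ and using
\eqref{blocks}, we get for every nonnegative $V$
\begin{equation}\label{upper}
f_V(z)\le\frac{\mu_V\{\zeta:|\zeta|\le|z|\}}{\pi|z|^2}.
\end{equation}
This inequality is already known; see the discussion of radial laws in
\cite{HS}.

\section{Examples}\label{sec:examples}

In this section we prove Theorem~\ref{th:sharp}. Partition $[n]$ into blocks
$I_x$ and let $V_{ij}=b_{xy}/|I_y|$ for $i\in I_x$, $j\in I_y$, where $b$ is an
irreducible nonnegative matrix. Then $\rho(V)=\rho(b)$, and A1 means that
$b_{xy}\le|I_y|/n$. We call $|I_y|/n$ the \emph{proportion} of $I_y$. Any
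positive rational proportions with sum one occur for a suitable $n$.

By uniqueness, $\qt$ and $a$ are constant on blocks, so the blocks visited by
$(Z_d)$ form a Markov chain. The factors $\qt$ telescope along a closed path of
blocks. Hence the probability of following such a path is the product of
$a_xb_{xy}/\lambda$ over its steps.

\begin{lemma}\label{lem:return}
Let $B$ be a block and let $D$ be the first return time to $B$ of the chain
started in $B$. Then $E\le\av{a\one_B}(\E D)^2+\av{m\one_B}\var D$.
\end{lemma}

\begin{proof}
Let $-g_i$ be the mean time needed to hit $B$ from $i$, so that $g=0$ on $B$.
Then $h=0$ outside $B$ and $h=\E D$ on $B$. By \eqref{hxi}, the martingale
increments $\xi_{Z_dZ_{d+1}}$, $0\le d<D$, add up to $\E D-D$. The sum of their
squares thus has mean $\var D$. The cycle formula for stationary chains gives
$\E\xi^2=\nu(B)\var D$, and we conclude by Proposition~\ref{prop:var}.
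\end{proof}

\subsection{A density that is small near the edge}
Let $\delta=\rho_0-\lambda$ be small, and put $\beta=\rho_0-2\delta$ and
$\alpha_0=\rho_0(2\delta/\beta)^k$. Choose a rational
$\alpha\in[\alpha_0,2\alpha_0]$. Take a block $I_0$ of proportion $\alpha$ and
blocks $I_1,\dots,I_k$ of proportion $(1-\alpha)/k$. The nonzero entries of $b$
are
\[
b_{x-1,x}=b_{xx}=\beta\quad(1\le x\le k),\qquad b_{k0}=\alpha .
\]
Since $\beta\le1/k-2\delta$ and $\alpha=O(\delta^k)$, A1 holds for small
$\delta$. The spectral radius $\rho>\beta$ solves
$\rho(\rho-\beta)^k=\alpha\beta^k$, so $\rho\ge\rho_0$.

At each step, the chain stays in $I_x$, $x\ge1$, with probability
$a_x\beta/\lambda\le1-\delta$. The return time to $I_0$ is therefore $1$ plus a
sum of $k$ geometric variables of mean at most $1/\delta$. By
Lemma~\ref{lem:return},
\[
E\le\alpha\,\E D^2\le C(\rho_0)\,\delta^{k-2}.
\]
This proves Theorem~\ref{th:sharp}(1).

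\subsection{A density that vanishes to high order at zero}
Let $\rho_0$ be small. Choose a rational $\alpha$ between
$\rho_0e^{3-1/\rho_0}$ and twice this number, and put
\[
N=\Big\lfloor\frac{\rho_0}{2\alpha}\Big\rfloor-1,\qquad
\ell=\lceil\rho_0^{-2}\rceil,\qquad
\beta=\frac{1-(2N+1)\alpha}\ell\in\Big[\frac{1-\rho_0}\ell,\frac1\ell\Big].
\]
Take a block $B$ of proportion $\alpha$, blocks $L_1,\dots,L_N$ of proportion
$2\alpha$, and blocks $S_1,\dots,S_\ell$ of proportion $\beta$. Let $V_{ij}=1/n$
along the arrows
\[
B\to L_1\to\dots\to L_N\to B,\qquad B\to S_x\to B,\qquad S_x\to S_y\quad(x<y),
\]
and $V_{ij}=0$ otherwise. Every cycle passes through $B$, so $\rho=\rho(V)$ is
the positive solution of
\[
\frac\alpha\rho\Big[(1+\beta/\rho)^\ell-1+(2\alpha/\rho)^N\Big]=1 .
\]
The left side decreases in $\rho$. It exceeds $1$ at $\rho_0$, because
$\ell\log(1+\beta/\rho_0)\ge1/\rho_0-3/2$. Hence $\rho(V)\ge\rho_0$.

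By stationarity, $\av{m\one_{L_x}}\le\av{m\one_B}\le\alpha$, so $a\ge1/2$ on each
$L_x$. Starting from $B$, the cycle through the $L_x$ then has probability at
least $a_B(\alpha/\lambda)^{N+1}$. This forces $a_B\le(\lambda/\alpha)^{N+1}$.
The other ways of returning to $B$ have total probability at most
\[
a_B\frac\alpha\lambda\Big(1+\frac\beta\lambda\Big)^\ell=O(\lambda^{N-\ell})
\qquad(\lambda\to0).
\]
Thus $D$ is bounded and $\var D=O(\lambda^{N-\ell})$. Lemma~\ref{lem:return}
gives $f_V(z)=O(\lambda^{N-\ell-1})$. Since $N-\ell-1\ge ce^{1/\rho_0}$ for small
$\rho_0$, Theorem~\ref{th:sharp}(2) follows.

\section{Nonnegative matrices with small entries}\label{sec:nonneg}

In this section $M$ is a nonnegative $n\times n$ matrix. For $x>\rho(M)$ we put
\[
G_M(x)=\av{(xI-M)^{-1}\one}.
\]

We start with two inequalities. Let $Z_0,Z_1$ be any random indices with the
same law and with $M_{Z_0Z_1}>0$ almost surely. With $H$ denoting Shannon
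entropy,
\begin{equation}\label{DV}
\E\log M_{Z_0Z_1}+H(Z_1\mid Z_0)\le\log\rho(M).
\end{equation}
This is the easy half of the Donsker--Varadhan formula \cite{DV}. To check it,
take $x>\rho(M)$ and $y=(xI-M)^{-1}\one$, so that $y>0$ and $My\le xy$. Let $Q$
be the conditional law of $Z_1$ given $Z_0$. The left side of \eqref{DV} equals
$\E\log\big(M_{Z_0Z_1}y_{Z_1}/(Q_{Z_0Z_1}y_{Z_0})\big)$, which is at most
$\log x$ by Jensen's inequality.

Next, suppose that $\rho(M)\le1$ and $\hs M\le\kappa$. The eigenvalues $\omega$
of $M$ then satisfy $\sum|\omega|^2\le\kappa^2$. For $|\zeta|<1$ we have
$\Real\frac{\zeta^2}{1-\zeta}\ge-6|\zeta|^2$. This is clear if $|\zeta|\le1/2$,
and otherwise it follows from
$\Real\big(\frac1{1-\zeta}-1-\zeta\big)\ge-\frac32$. Hence, for $0<y<1$ and any
subfamily $\Omega$ of the eigenvalues, counted with multiplicity,
\begin{equation}\label{powersum}
\sum_{j\ge2}y^j\tr M^j\ \ge\
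\sum_{\omega\in\Omega}\Real\frac{y^2\omega^2}{1-y\omega}-6\kappa^2 .
\end{equation}

Part (1) of the next lemma uses the entropy method for counting homomorphisms
(see, e.g., \cite{KoRo}). Part (2) is a power sum estimate in the spirit of
Tur\'an.

\begin{lemma}[Traces]\label{lem:trace}
\leavevmode
\begin{enumerate}
\item If $M\le\kappa/n$, then $\tr M^j\le\kappa\,\rho(M)^{j-1}$ for all $j\ge2$.
\item If $\rho(M)=1$, $\hs M\le\kappa$ and $j_0\ge2$ is an integer, then
$\tr M^j\ge1/2$ for some $j$ with $j_0\le j\le\lceil120j_0\kappa^3\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $\tr M^j>0$. Choose a closed walk $(Z_0,\dots,Z_{j-1})$ with
probability proportional to the product of the $j$ entries of $M$ along it. Its
law is invariant under cyclic shifts. By the chain rule for entropy and
\eqref{DV},
\begin{align*}
\log\tr M^j&=H(Z_0,\dots,Z_{j-1})+j\,\E\log M_{Z_0Z_1}\\
&\le H(Z_0)+\E\log M_{Z_0Z_1}
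+(j-1)\big(H(Z_1\mid Z_0)+\E\log M_{Z_0Z_1}\big)\\
&\le\log n+\log(\kappa/n)+(j-1)\log\rho(M).
\end{align*}

(2) Note that $\kappa\ge1$ and that $\tr M^j\le\kappa^2$ for $j\ge2$. Let
$L=\lceil120j_0\kappa^3\rceil$, and suppose that $\tr M^j<1/2$ for
$j_0\le j\le L$. Then \eqref{powersum} with $\Omega=\{1\}$ gives
\[
y^2/2\le(j_0+6)\kappa^2(1-y)+\kappa^2y^L .
\]
For $1-y=1/(40j_0\kappa^2)$, the left side exceeds $2/5$ and each term on the
right is at most $1/10$. This is a contradiction.
\end{proof}

\begin{lemma}[Resolvents]\label{lem:res}
Let $M\le\kappa/n$.
\begin{enumerate}
\item For $x>\rho(M)$, we have
$1+\kappa G_M(x)\le\exp\big(\kappa/(x-\rho(M))\big)$.
\item If $\rho(M)\le1$ and $k$ is an integer with $\kappa<k+1$, then
$G_M(x)\le C(\kappa,k)(x-1)^{-k}$ for $1<x\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y=(xI-M)^{-1}\one$, and order the indices so that
$y_1\le\dots\le y_n$. Put $S_j=1+\frac\kappa n\sum_{i<j}y_i$. For $i\ge j$ we have
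\[
xy_i\le S_j+\sum_{i'\ge j}M_{ii'}y_{i'} .
\]
Pair these inequalities with a nonnegative left Perron vector of the principal
submatrix on $\{j,\dots,n\}$, whose spectral radius is at most $\rho(M)$. This
gives $(x-\rho(M))y_j\le S_j$. Hence
$S_{j+1}\le S_j\big(1+\frac\kappa{n(x-\rho(M))}\big)$, and we iterate.

(2) We first show that, for some $\eta=\eta(\kappa,k)>0$, at most $k$
eigenvalues lie within distance $\eta$ of $1$. Fix $y\in(0,1)$ with
$(k+1-\kappa)y^2/(1-y)>6\kappa^2+1$. Choose $\eta$ so that
\[
\Real\frac{y^2\omega^2}{1-y\omega}\ge\frac{y^2}{1-y}-\frac1{k+1}
\qquad\text{when }|\omega-1|\le\eta .
\]
By Lemma~\ref{lem:trace}(1), the left side of \eqref{powersum} is at most
$\kappa y^2/(1-y)$. So $\Omega$ cannot consist of $k+1$ such eigenvalues.

We conclude with a determinant estimate of Carleman type. Let now $y=1/x$. Then
\[
1+G_M(x)=\frac{\det(I-yM+\frac yn\one\one^\tran)}{\det(I-yM)},\qquad
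\det(I-yM)=e^{-y\tr M}\prod_\omega(1-y\omega)e^{y\omega}.
\]
By Hadamard's inequality, the numerator is at most $e^{b+b^2/2}$, where
$b=\kappa+1$. In the product, a factor with $|\omega|\le1/2$ has modulus at least
$e^{-|\omega|^2}$. There are at most $4\kappa^2$ other factors, each of modulus
at least $e^{-1}\max\{1-y,|1-\omega|/2\}$. Since $\tr M\le\kappa$, we get
$\det(I-yM)\ge c(\kappa,k)(1-y)^k$.
\end{proof}

\section{Positivity of the density}\label{sec:positivity}

We keep the notation of Section~\ref{sec:chain}. Unless stated otherwise, $V$ is
irreducible and $0<\lambda<\rho(V)$.

\subsection{Proof of Proposition~\ref{prop:var}}\label{sec:proofvar}
Let a dot denote $\lambda\,d/d\lambda$, and take $g=\dot\qt/\qt$. The logarithmic
derivative of $\lambda\qt=a\,(V\qt)$ gives $h=\dot a/a$. Hence
\[
E=\av{\dot a}=\av{ah},\qquad\dot m=-ah,\qquad\dot P_{ij}=P_{ij}\xi_{ij}.
\]
For a fixed $\psi\in\R^n$, differentiate the invariance relation
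$\av{m(\psi-P\psi)}=0$. Using $\E[\xi\mid Z_0]=0$, we obtain
\[
\av{ah(\psi-P\psi)}+u\,\E\big[\xi\,(\psi_{Z_1}-(P\psi)_{Z_0})\big]=0 .
\]
Thus $g$ is a critical point of the convex functional to be minimized. For
$\psi=g$, the identity reads $\av{ah(h-1)}+u\,\E\xi^2=0$. So the minimum equals
$\av{ah}=E$.\qed

\medskip
From now on $g$ is a minimizer, and $h,\xi$ are given by \eqref{hxi}. In
Sections~\ref{sec:mart}--\ref{sec:adm} we assume A1 and fix $\kappa\ge1$ with
$\lambda\ge1/\kappa$, so that $W\le\kappa/n$. There, the constants $c,C$ depend
only on $\kappa$ unless stated otherwise.

\subsection{Reduction to a bound on the invariant law}\label{sec:mart}
Since $\av{ph}=1$, the Cauchy--Schwarz inequality gives $E\ge1/\av{p^2/a}$. This
is not enough, as $a$ may be arbitrarily small on a small set. The variance term
in Proposition~\ref{prop:var} allows us to remove the factor $1/a$.

\begin{prop}\label{prop:mart}
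We have $E\ge c/\av{p^2}$.
\end{prop}

\begin{proof}
Put $S=\av{p^2}$ and $\Lambda=(p/a)_{Z_0}$. The mutual information of $Z_0$ and
$Z_1$ satisfies
\[
0\le\mathcal I=\E\log\frac{P_{Z_0Z_1}}{\nu_{Z_1}}
=\E\log\frac{nW_{Z_0Z_1}}{p_{Z_0}}\le\log\kappa-\E\log\Lambda .
\]
Since $\E\Lambda^{-1}=\av a\le1$, we deduce that
\begin{equation}\label{info}
\mathcal I\le\log\kappa,\qquad\E\log_+\Lambda\le1+\log\kappa .
\end{equation}
Set
\[
\eps=\frac1{60\kappa^2},\qquad R=\exp\frac{4(1+\log\kappa)}\eps,\qquad
\ell=\max\Big\{4,\frac\eps{uS}\Big\}.
\]
We assume that $SE\le\eps^2/(1+R)$ and derive a contradiction.

\emph{Step 1: $h$ and $\xi$ are small.} Let $B=\{i:m_i/a_i>R\}$. On $B$ we have
$m>1/2$, so $\nu(B)\le2\av{pm}=2uS$. On $B$ we also have $p/a>R$, so
$\nu(B)\le\eps/4$ by \eqref{info}. Therefore $\ell\,\nu(B)\le2\eps$. Outside $B$
we have $1/a\le1+R$, and the Cauchy--Schwarz inequality gives
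$\av{p|h|\one_{B^c}}\le\sqrt{(1+R)SE}\le\eps$. We conclude that
\begin{equation}\label{small}
\E\min\{|h_{Z_0}|,\ell\}\le3\eps,\qquad\E\xi^2\le E/u\le\eps\ell .
\end{equation}

\emph{Step 2: $g$ concentrates on an interval.} By \eqref{hxi}, we have
$|g_{Z_1}-g_{Z_0}|\le\ell$ unless $|h_{Z_0}|>1$ or $|\xi|>\ell/2$. By
\eqref{small}, the event $\{|g_{Z_1}-g_{Z_0}|\le\ell\}$ thus has probability at
least $1-4\eps\ge1/2$. Under the product law $\nu\otimes\nu$, its probability is
at most
\[
\theta=\max_{x\in\R}\nu\{i:|g_i-x|\le\ell\}.
\]
The data processing inequality gives
$\mathcal I\ge\frac12\log(1/\theta)-\log2$. By \eqref{info},
$\theta\ge1/(4\kappa^2)$.

\emph{Step 3: a drift contradicts stationarity.} Let $x$ attain the maximum.
Choose $\Phi$ so that $\Phi'$ is continuous, equals $1$ on $[x-\ell,x+2\ell]$,
vanishes outside $(x-2\ell,x+3\ell)$, and is affine on the two remaining
intervals. Then $\Phi$ is nondecreasing and $1$-Lipschitz, its oscillation is
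$4\ell$, and $\Phi'$ is $1/\ell$-Lipschitz. We have
$g_{Z_1}=(g+1-h)_{Z_0}+\xi$ with $\E[\xi\mid Z_0]=0$. Taylor's formula and
\eqref{small} give
\begin{align*}
0=\E\big[\Phi(g_{Z_1})-\Phi(g_{Z_0})\big]
&\ge\E\big[\Phi(g_{Z_0}+1)-\Phi(g_{Z_0})\big]
-\E\min\{|h_{Z_0}|,4\ell\}-\frac{\E\xi^2}{2\ell}\\
&\ge\theta-12\eps-\eps/2>0 .\qedhere
\end{align*}
\end{proof}

\subsection{Decomposition into excursions}\label{sec:exc}
It remains to bound $\av{p^2}$. Let $v,w$ be positive right and left Perron
vectors of $W$, normalized so that $vw=p$.

\begin{lemma}\label{lem:cells}
There is a nonempty set $T\subset[n]$ with $\rho(W_{T^c})\le1/2$, partitioned
into at most $C$ cells, such that on each cell both $v$ and $w$ vary by a factor
of at most $2$.
\end{lemma}

\begin{proof}
Let $b=(W\sqrt v)/\sqrt v$ and $\widetilde b=(W^\tran\sqrt w)/\sqrt w$. By the
Cauchy--Schwarz inequality, $b,\widetilde b\le\sqrt\kappa$. Both
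$\diag(b)^{-1}W$ and $\diag(\widetilde b)^{-1}W$ have spectral radius $1$. By
Kingman's theorem \cite{Ki}, the spectral radius is a log-convex function of the
logarithms of the nonzero entries. Hence
$\rho\big(\diag(b\widetilde b)^{-1/2}W\big)\le1$. Put $\eta=1/(4\sqrt\kappa)$ and
\[
T=\{i:b_i>\eta,\ \widetilde b_i>\eta\}.
\]
Outside $T$ we have $b\widetilde b\le1/4$, so $\rho(W_{T^c})\le1/2$. In
particular $T$ is not empty.

Define $R$ by $(\kappa+1)R^{-1/2}=\eta/2$. For $i\in T$, splitting the sum
according to the size of $v_j/v_i$ gives
\[
\eta<\sum_jW_{ij}\sqrt{v_j/v_i}\le\frac{\kappa+1}{\sqrt R}
+\frac{\kappa\sqrt R}n\,\#\{j:R^{-1}\le v_j/v_i\le R\}.
\]
The last set thus has at least $cn$ elements. A given $j$ belongs to such a set
for at most $2\log_2R+2$ values of $\lfloor\log_2v_i\rfloor$. Therefore
$\lfloor\log_2v\rfloor$ takes at most $C$ values on $T$. The same holds for $w$.
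The cells are the joint level sets of these two functions in $T$.
\end{proof}

An \emph{excursion} is a path $\gamma=(i_0,\dots,i_D)$, $D\ge1$, with
$i_0,i_D\in T$ and all other vertices outside $T$. Its \emph{type} is the pair
formed by the cells of $i_0$ and $i_D$. There are at most $C$ types. Put
\[
W(\gamma)=\prod_{d<D}W_{i_di_{d+1}},\qquad
\nu(\gamma)=\frac1nw_{i_0}W(\gamma)v_{i_D}=\PP\{(Z_0,\dots,Z_D)=\gamma\}.
\]
By stationarity, under these weights $i_0$ and $i_D$ both have marginal
$\nu|_T$.

For a type $\beta$, let $\widehat W_\beta(i,j)$ be the sum of $W(\gamma)$ over
the excursions of type $\beta$ from $i$ to $j$. With sums running over the
excursions of type $\beta$, define
\[
\alpha_\beta=\av{\widehat W_\beta\one},\qquad J_\beta=\sum_\gamma\nu(\gamma)\le1,
\qquad p_\beta(i)=n\sum_\gamma\nu(\gamma)\,\#\{d<D:i_d=i\}.
\]
We discard the types with $J_\beta=0$. The cycle formula gives
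$p=\sum_\beta p_\beta$. We split further
$p_\beta=\sum_{d\ge0,\,d'\ge1}p_\beta^{d,d'}$, where $p_\beta^{d,d'}(i)/n$ is the
sum of $\nu(\gamma)$ over the excursions of type $\beta$ and length $d+d'$ with
$i_d=i$.

\begin{lemma}\label{lem:pieces}
We have $\widehat W_\beta\le C/n$, and
\begin{equation}\label{pieces}
\av{p_\beta^{d,d'}}\le J_\beta,\qquad
p_\beta^{d,d'}\le C\Big(\frac34\Big)^{d+d'}\frac{J_\beta}{\alpha_\beta},\qquad
\|p_\beta\|_2\le C\frac{J_\beta}{\sqrt{\alpha_\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:res}(1) gives $G_{W_{T^c}}(3/4)\le C$, hence
$\av{(W_{T^c})^d\one}\le C(3/4)^d$. Consider the paths of length $d\ge1$ between
two given vertices whose interior avoids $T$. Bounding the first and last steps
by $\kappa/n$, we see that their total weight is at most $C(3/4)^d/n$. Summing
over $d$ proves the bound on $\widehat W_\beta$.

The first bound in \eqref{pieces} is clear. Let $w_*$ be the minimum of $w$ on
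the initial cell of $\beta$, and $v_*$ the minimum of $v$ on its final cell. The
path estimate, applied before and after time $d$, gives
$p_\beta^{d,d'}\le C(3/4)^{d+d'}w_*v_*$. Since $J_\beta\ge w_*v_*\alpha_\beta$, the
second bound follows. The third follows from the first two and the triangle
inequality.
\end{proof}

The next lemma prevents the chain from using excursions of very small total
weight $\alpha_\beta$ too often.

\begin{lemma}\label{lem:cut}
There is $c_0=c_0(\kappa)>0$ with the following property. Let $x\in\R^n$, and
suppose that $W'=\diag(e^{-x})W$ satisfies $W'\le\kappa/n$ and $\rho(W')<1$. Let
$\mathcal F$ be a set of types, possibly empty, such that
$\alpha_\beta G_{W'}(1)\le c_0$ for all $\beta\in\mathcal F$. Then
\[
\sum_{\beta\in\mathcal F}J_\beta\le\sum_{\beta\notin\mathcal F}\av{p_\beta x}.
\]
\end{lemma}

\begin{proof}
Put $G=G_{W'}(1)\ge1$ and $\Delta=e\sum_{\beta\in\mathcal F}\widehat W_\beta$. Let
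$y>0$ be the right Perron vector of $W'+\Delta$. Suppose that
$\rho(W'+\Delta)\ge1$. Then $y\le(W'+\Delta)y$, which implies both
$\max y\le C\av y$ and $y\le(I-W')^{-1}\Delta y$. The column sums of
$(I-W')^{-1}=I+(I-W')^{-1}W'$ are at most $1+\kappa G$. Hence
\[
\av y\le(1+\kappa G)\av{\Delta\one}\max y\le Cc_0\av y,
\]
which is impossible if $c_0$ is small. Therefore $y\ge W'y+\Delta y$.

Iterating $y\ge W'y$ at the vertices outside $T$, we get for $i\in T$
\[
y_i\ge\sum_{\gamma:\,i_0=i}W(\gamma)\chi(\gamma)\,y_{i_D},\qquad
\chi(\gamma)=\begin{cases}
e&\text{if the type of $\gamma$ is in }\mathcal F,\\
\exp\big(-\sum_{d<D}x_{i_d}\big)&\text{otherwise.}\end{cases}
\]
The numbers $W(\gamma)v_{i_D}/v_i=\nu(\gamma)/\nu_i$ in this sum add up to one.
With $\psi=\log(y/v)$, Jensen's inequality gives
\[
\nu_i\psi_i\ge\sum_{\gamma:\,i_0=i}\nu(\gamma)\big(\log\chi(\gamma)+\psi_{i_D}\big).
\]
Sum over $i\in T$. The terms in $\psi$ cancel, which leaves
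$\sum_\gamma\nu(\gamma)\log\chi(\gamma)\le0$. This is the claim.
\end{proof}

\subsection{The bound away from zero}

\begin{prop}\label{prop:edge}
Let $k\ge2$ be an integer with $\kappa<k+1$. For
$1/\kappa\le\lambda=|z|^2<\rho(V)$,
\[
f_V(z)\ge c(\kappa,k)\,(\rho(V)-\lambda)^{k-2}.
\]
\end{prop}

\begin{proof}
Constants may now depend on $k$. Fix a type $\beta$, and let $x$ be the constant
vector with entries $J_\beta/2$. Then
$\sum_{\beta'\ne\beta}\av{p_{\beta'}x}<J_\beta$, so the conclusion of
Lemma~\ref{lem:cut} fails for $\mathcal F=\{\beta\}$. Hence
$\alpha_\beta G_{W'}(1)>c_0$. By Lemma~\ref{lem:res}(2),
\[
G_{W'}(1)=e^{J_\beta/2}G_W(e^{J_\beta/2})\le CJ_\beta^{-k},
\qquad\text{and so}\qquad\alpha_\beta\ge cJ_\beta^k .
\]

Now \eqref{pieces} gives $p_\beta^{d,d'}\le C(3/4)^{d+d'}J_\beta^{1-k}$. We also
have $p_\beta^{d,d'}\le p\le1/u$. The geometric mean of these two bounds, with
weights $\frac1{k-1}$ and $\frac{k-2}{k-1}$, together with
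$\av{p_\beta^{d,d'}}\le J_\beta$, yields
\[
\|p_\beta^{d,d'}\|_2^2\le C\Big(\frac34\Big)^{\frac{d+d'}{k-1}}u^{-\frac{k-2}{k-1}} .
\]
Summing the norms over $d,d'$ and $\beta$, we obtain
$\av{p^2}\le Cu^{-(k-2)/(k-1)}$. By Proposition~\ref{prop:mart},
\begin{equation}\label{ode}
-\frac{du}{d\lambda}=\pi f_V(z)=\frac E\lambda\ge c\,u^{\frac{k-2}{k-1}}
\qquad\text{on }[1/\kappa,\rho(V)).
\end{equation}
The function $u$ is positive on this interval, and tends to zero at $\rho(V)$ by
Theorem~\ref{th:CHNR}. Integration gives $u^{1/(k-1)}\ge c(\rho(V)-\lambda)$,
which we substitute in \eqref{ode}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:variants}(1)}\label{sec:adm}
Take $\kappa=1/\lambda$, and let constants depend on $\lambda$ and $C_0$. For
$t\in(0,1]$ put
\[
a^t=\frac\lambda{\lambda+(V\rt+t)(V^\tran r+t)},\qquad x=\log(a/a^t),\qquad
W'=\diag(e^{-x})W=\lambda^{-1}\diag(a^t)V .
\]
The hypothesis and A1 give $c\le a^t\le1$. Since $a^t\to a$ as $t\downarrow0$, we
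also have $a\ge c$ and $|x|\le C$. Equations \eqref{RME} give
\begin{equation}\label{reg}
\frac\lambda{a^t}\,\rt-V\rt=t\one,\qquad\frac\lambda{a^t}\,r-V^\tran r=t\one,
\qquad\lambda r\rt=a^t(1-a^t).
\end{equation}
Thus $(I-W')\rt=ta^t/\lambda$. It follows that $\rho(W')<1$ and
$G_{W'}(1)\le C/t$.

We claim that $\|x\|_2\le C\sqrt t$. The Jacobian of the right side of
\eqref{RME} with respect to $(r,\rt)$, with its entries replaced by their
absolute values, maps $(r,\rt)$ to a strictly smaller vector. Its spectral radius
is thus less than one, and the solution is smooth in $t>0$ by the implicit
function theorem. Differentiate the first equation in \eqref{reg} with respect
to $t$, pair the result with $r$, and use the other two equations and
$\av r=\av\rt$. This gives
\[
\frac d{dt}\Big(\av{a^t-\log a^t}+t\av r\Big)=2\av r\le2C_0 .
\]
Integrating from $0$ to $t$, we find
\[
\av{a(e^{-x}-1+x)}+u\av{px}=\av{a^t-a+x}\le2C_0t .
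\]
Lemma~\ref{lem:cut} with $\mathcal F=\emptyset$ shows that $\av{px}\ge0$. Since
$a\ge c$ and $|x|\le C$, the claim follows.

Choose $c_1>0$ so that $c_1tG_{W'}(1)\le c_0$ for all $t\in(0,1]$. If
$\alpha_\beta>c_1$, then $J_\beta/\sqrt{\alpha_\beta}\le C$. Otherwise, apply
Lemma~\ref{lem:cut} with $t=\alpha_\beta/c_1$ and
$\mathcal F=\{\beta':\alpha_{\beta'}\le\alpha_\beta\}$. By the Cauchy--Schwarz
inequality, the claim and \eqref{pieces},
\[
\frac{J_\beta}{\sqrt{\alpha_\beta}}\le
C\sum_{\beta':\,\alpha_{\beta'}>\alpha_\beta}
\frac{J_{\beta'}}{\sqrt{\alpha_{\beta'}}} .
\]
There are at most $C$ types. By induction in decreasing order of $\alpha_\beta$,
all the ratios $J_\beta/\sqrt{\alpha_\beta}$ are bounded. Then \eqref{pieces}
gives $\|p\|_2\le C$, and Proposition~\ref{prop:mart} completes the proof.\qed

\subsection{Short cycles and the bound near zero}
The next two lemmas do not require A1.

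\begin{lemma}\label{lem:sat}
For $0<\eta\le1/2$, the set $B=\{i:a_i<\eta\}$ satisfies
\[
\frac{|B|}n\le\frac{2\log(\rho(V)/\lambda)}{\log(1/\eta)} .
\]
\end{lemma}

\begin{proof}
For our chain, $H(Z_1\mid Z_0)=-\E\log W_{Z_0Z_1}$. Applying \eqref{DV} to $V$
gives $\av{p\log(1/a)}\le\log(\rho(V)/\lambda)$. On $B$ we have $p\ge m\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\lambda\le1$, $0<\eta\le1/2$ and $j\ge3$. Let $V'$ satisfy $0\le V'\le V$ and
$V'\le1/n$, and suppose that its rows and columns indexed by $\{i:a_i<\eta\}$
vanish. If
\[
0<\tau\le\tr(V')^j-\hs{V'}^2\Big(\frac\lambda{1-\eta}\Big)^{j-2},
\]
then $E\ge\big(\eta\tau/(4j)\big)^{2j+2}$.
\end{lemma}

\begin{proof}
Weight each closed walk of length $j$ by the product of the entries of $V'$
along it, and consider only walks of positive weight. The total weight is
$\tr(V')^j\le1$. The walks that take the step $i\to i'$ at a given time have total
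weight at most $V'_{ii'}/n$. Put $R=4j/(\eta\tau)$. We discard two families of
walks.

First, discard the walks contained in $U=\{i:m_i<\eta\}$. Since
$V'_U\le\frac\lambda{1-\eta}W$ and $\rho(W)=1$, their weight is at most
$\hs{V'}^2(\lambda/(1-\eta))^{j-2}$.

Second, discard the walks with a step $i\to i'$ such that $\qt_{i'}>R\qt_i$ or
$q_i>Rq_{i'}$. By \eqref{identities}, when $a_i\ge\eta$ and $a_{i'}\ge\eta$
respectively,
\[
\sum_{i'}V_{ii'}\frac{\qt_{i'}}{\qt_i}=\frac\lambda{a_i}\le\frac1\eta,\qquad
\sum_iV_{ii'}\frac{q_i}{q_{i'}}=\frac\lambda{a_{i'}}\le\frac1\eta .
\]
So these walks have weight at most $2j/(\eta R)=\tau/2$.

The remaining walks have weight at least $\tau/2$. Each of them visits a vertex
where $a\ge\eta$ and $m\ge\eta$, hence where $q\qt=am/\lambda\ge\eta^2$. As the
walk is closed, $q$ and $\qt$ each vary along it by a factor of at most $R^j$.
With $\delta=\eta^2R^{-2j}$, every step $i\to i'$ thus satisfies
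$q_i\qt_{i'}\ge\delta$ and $a_i\ge\delta$.

By \eqref{hxi}, the sum of $h_i-\xi_{ii'}$ over the steps of a closed walk equals
$j$. The sum of $h_i^2+\xi_{ii'}^2$ is therefore at least $j/2$. Summing over the
remaining walks, we get
\[
\frac\tau2\cdot\frac{\delta j}2\le\frac jn\sum_{i,i'}V'_{ii'}
\big(a_ih_i^2+q_i\qt_{i'}\xi_{ii'}^2\big)\le jE .
\]
Hence $E\ge\tau\delta/4\ge R^{-2j-2}$.
\end{proof}

\begin{prop}\label{prop:zero}
Assume A1 and $\rho(V)\ge\rho_0$. There are $c>0$, $\lambda_0\in(0,\rho_0)$ and
$K\le C\rho_0^{-7}e^{1/\rho_0}$, depending only on $\rho_0$, such that
$f_V(z)\ge c|z|^{2K}$ for $0<|z|^2\le\lambda_0$. Here $C$ is an absolute
constant.
\end{prop}

\begin{proof}
Let $\lambda\le1/2$, and put
\[
A=3\rho_0^{-1}e^{1+1/\rho_0},\qquad\eta=\lambda^A,\qquad B=\{i:a_i<\eta\},\qquad
V'=V_{B^c}.
\]
Lemma~\ref{lem:sat} gives $|B|/n\le2/A<\rho_0e^{-1-1/\rho_0}$.

We claim that $\rho(V')\ge\rho_0^2/2$. Suppose not, so that $B\ne\emptyset$. Let
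$y>0$ be the right Perron vector of $V$, and put $y'=y\one_{B^c}$ and
$S=\av{y\one_B}>0$. Then $\rho_0y'\le V'y'+S\one$. By Lemma~\ref{lem:res}(1),
\[
\av y\le S\big(1+G_{V'}(\rho_0)\big)\le S\exp\frac1{\rho_0-\rho_0^2/2}
\le Se^{1+1/\rho_0}.
\]
On the other hand, $\rho_0y_i\le\av y$ for all $i$, so
$\rho_0S\le\av y\,|B|/n$. This contradicts the bound on $|B|$.

Apply Lemma~\ref{lem:trace}(2) to $V'/\rho(V')$ with $j_0=3$ and
$\kappa=2/\rho_0^2$. We find $j$ with
\[
3\le j\le L:=\lceil2880\rho_0^{-6}\rceil,\qquad
\tr(V')^j\ge2\tau,\quad\text{where }\tau=\tfrac14(\rho_0^2/2)^L .
\]
For $\lambda\le\lambda_0:=\tau/2$, we have
$\hs{V'}^2(\lambda/(1-\eta))^{j-2}\le2\lambda\le\tau$. Lemma~\ref{lem:cycle} then
gives $\pi f_V(z)\ge E\ge(\lambda^A\tau/(4L))^{2L+2}$. Take $K=A(2L+2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Suppose first that $V$ is irreducible. Let $\lambda_0$ be as in
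Proposition~\ref{prop:zero}, and put
$\lambda_1=\frac12\big(\rho_0+\frac1{k+1}\big)$, so that
$\frac1{k+1}<\lambda_1<\rho_0$. Both $\lambda$ and $\rho(V)-\lambda$ are at most
$1$, so it suffices to treat the following three ranges separately.

For $\lambda\le\lambda_0$, use Proposition~\ref{prop:zero}. For
$\lambda\ge\lambda_1$, use Proposition~\ref{prop:edge} with $\kappa=1/\lambda_1$.
For $\lambda_0<\lambda<\lambda_1$, use Proposition~\ref{prop:edge} with
$\kappa=1/\lambda_0$ and with $\lceil\kappa\rceil$ in place of $k$, and note that
$\rho(V)-\lambda\ge\rho_0-\lambda_1$.

In general, choose in \eqref{blocks} a block $V^{(b)}$ with spectral radius
$\rho(V)$. It satisfies A1. Its row sums are at most $n_b/n$, so
$n_b/n\ge\rho_0$. Hence $f_V\ge\rho_0f_{V^{(b)}}$.\qed

\subsection{Proof of Theorem~\ref{th:variants}(2)}
Let $V=V_n$, and let $V^{[M]}$ be obtained from $V$ by replacing the entries
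larger than $M/n$ by zero. By A1$'$, there are $\Gamma\ge1$ and
$\delta(M)\to0$, independent of $n$, with
\[
\hs V\le\Gamma,\qquad\hs{V-V^{[M]}}\le\delta(M).
\]
Write $\rho=\rho(V)\le\Gamma$, and let $\eps\le1$ and
$\eps\le\lambda\le\rho-\eps$. A diagonal block of size $n_b$ and spectral radius
$\rho$ satisfies $2\eps\le Mn_b/n+\delta(M)$ for all $M$, so $n_b/n$ is bounded
below. The block obeys the two displayed bounds with $n_b$ in place of $n$. We may
therefore assume that $V$ is irreducible.

Since $\lambda/\rho\le1-\eps/\Gamma$, there are $\eta_0\in(0,1/2]$ and $j_0\ge3$,
depending only on $\eps$ and $\Gamma$, such that
\[
\Gamma^2\Big(\frac\lambda{1-\eta_0}\Big)^{j-2}\le\frac{\rho^j}8
\qquad\text{for all }j\ge j_0 .
\]
By Lemma~\ref{lem:trace}(2), $\tr V^j\ge\rho^j/2$ for some $j\in[j_0,L]$, where
$L=L(\eps,\Gamma)$. Let $B=\{i:a_i<\eta\}$ and $V'=(V^{[M]})_{B^c}$. Then
\[
\tr V^j-\tr(V')^j\le j\,\Gamma^{j-1}\hs{V-V'}
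\le L\Gamma^{L-1}\Big(\delta(M)+M\sqrt{2|B|/n}\Big).
\]
By Lemma~\ref{lem:sat}, we can fix first $M\ge\Gamma$ and then $\eta\le\eta_0$,
independently of $n$ and $\lambda$, so that the right side is at most
$\eps^L/8\le\rho^j/8$.

Dividing $V$ and $\lambda$ by $M$ changes neither $a$ nor $E$.
Lemma~\ref{lem:cycle} applies to $V/M$, $V'/M$ and $\lambda/M$ with
$\tau=(\eps/M)^L/4$. It bounds $E$ from below, independently of $n$ and
$\lambda$, and $f_V(z)\ge E/(\pi\Gamma)$.\qed

\end{document}
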